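\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newcommand{\A}{{\mathbf A}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Frob}{\mathrm{Frob}}

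\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{rem}[equation]{Remark}

\title[Lifts of Hilbert modular forms and descent]{Lifts of Hilbert modular forms and the obstruction to descent of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a Hilbert newform of weight $2$ over a totally real Galois field $F$, whose $\Gal(F/\Q)$-conjugates are distinct and lie in its Hecke orbit. We determine when the abelian variety of $\pi$ descends to $\Q$. The obstruction is a totally indefinite quaternion algebra. It follows that a theorem of Cunningham and Demb\'el\'e, stated for cyclic $F$, holds for every Galois $F$ of odd degree, and that its descent assertion fails for every cyclic $F$ of even degree.
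\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F/E$ be a Galois extension of totally real number fields, with group $G$ of order $g$. By a {\it newform over $F$} we mean a cuspidal Hilbert automorphic representation $\pi$ of parallel weight $2$ and trivial central character. We write $a_v$ for its Hecke eigenvalues and $L$ for the totally real field they generate. We call $\pi$ {\it equivariant} if its $G$-conjugates are pairwise distinct and all lie in its Hecke orbit. In this paper, we determine the abelian variety over $E$ that corresponds to such a form.

The question comes from the following conjecture of Gross \cite{gross}, in the form given in \cite[Conjecture 5.1]{cd}. We omit the prediction of the level.

\begin{conj}\label{conj:gross}
Suppose that $B/E$ is an abelian variety, that $K=\End_E(B)\otimes\Q$ is a totally real field, and that $\dim B=g[K:\Q]$. Then $L(B,s)$ is the product of the $L$-functions in the Hecke orbit of a globally generic cuspidal representation of $\GSpin_{2g+1}(\A_E)$ with Hecke field $K$.
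\end{conj}

For cyclic $F/\Q$, Cunningham and Demb\'el\'e lift an equivariant newform to a representation $\Pi$ of $\GSpin_{2g+1}(\A_\Q)$. Their main theorem \cite[Theorem 1.2]{cd} further asserts that the Eichler--Shimura abelian variety $A/F$ of $\pi$, if it exists, descends up to isogeny to a variety over $\Q$ which matches $\Pi$. This last assertion is not always true. Our first result gives the exact statement, for an arbitrary Galois extension.

\begin{thm}\label{thm:main}
Let $\pi$ be an equivariant newform over $F$.
\begin{enumerate}[(i)]
\item The rule $\sigma(a_v)=a_{\sigma v}$ identifies $G$ with $\Gal(L/K)$ for a subfield $K$ of $L$.
\item If $G$ is solvable, then $\pi$ lifts to a globally generic cuspidal representation $\Pi$ of $\GSpin_{2g+1}(\A_E)$ with Hecke field $K$.
\item The Galois representations of $\pi$ determine invariants $\delta_\gl(\pi)\in\frac12\Z/\Z$ at the finite places $\gl$ of $K$. They vanish if $g$ is odd.
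\item Suppose that $A$ exists. Then the $\delta_\gl(\pi)$ are the invariants of a totally indefinite quaternion algebra $D/K$. Put $e=1$ if $D$ is split and $e=2$ otherwise. There is a simple abelian variety $B/E$ with
$$B_F\sim A^e,\qquad \End_E(B)\otimes\Q\simeq\begin{cases}K&\text{if }e=1,\\ D&\text{if }e=2.\end{cases}$$
Every abelian variety over $E$ that becomes isogenous over $F$ to a power of $A$ is isogenous to a power of $B$. If $G$ is solvable, then
$$L(B,s)=\prod_{\Pi'\in[\Pi]}L(\Pi',s)^e,$$
where $[\Pi]$ is the Hecke orbit. When $e=2$, no abelian variety over $E$ has $L$-function $\prod_{\Pi'\in[\Pi]}L(\Pi',s)$.
\end{enumerate}
\end{thm}

We write $\delta(\pi)$ for the family $(\delta_\gl(\pi))_\gl$, and also for the class of $D$ in $\Br(K)$. Thus the isogeny class of $A$ descends to $E$ if and only if $\delta(\pi)=0$. Our second result decides, for each cyclic field, whether \cite[Theorem 1.2]{cd} holds over it. Call $\pi$ {\it genuine} if it has no complex multiplication and is not a twist of ${}^\sigma\pi$ for any $\sigma\neq1$.

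\begin{thm}\label{thm:parity}
Let $F/\Q$ be a totally real Galois extension of degree $g\ge2$.
\begin{enumerate}[(i)]
\item If $g$ is odd, then $\Pi$, $A$ and $B$ exist for every equivariant newform over $F$, and $e=1$.
\item If $F$ is cyclic, there are infinitely many genuine equivariant newforms over $F$ for which $A$ exists and $e=1$.
\item If $F$ is cyclic and $g$ is even, there are infinitely many genuine equivariant newforms over $F$ for which $A$ exists and $e=2$. They can be chosen so that $e=2$ also for all their twists by $G$-invariant quadratic characters.
\end{enumerate}
\end{thm}

Part (ii) gives abelian varieties without complex multiplication which satisfy Conjecture~\ref{conj:gross}, for every $g\ge 2$. Part (iii) shows that the obstruction occurs in every even degree. The gap in \cite{cd} is in the proof of Theorem 4.2 there, where a division algebra is excluded on the ground that it would be totally definite. That algebra is in fact totally indefinite. The automorphy statement \cite[Theorem 1.3]{cd}, in which $B$ is given, is not affected.

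In Section~\ref{sec:compute} we compute $\delta(\pi)$. For example, if a prime $v$ inert in $F/E$ divides the level exactly once, then $\delta(\pi)$ is the class of the cyclic algebra $(L/K,a_v)$. We also show that, for every group $G$, the obstruction to descent can be any class of order at most $2$ in $\Br(K)$ that is split by $L$ (Theorem~\ref{thm:all}).

The method of studying descent through the endomorphisms of a Weil restriction is due to Ribet \cite{rib04}. So is the use of a polarisation to bound the order of the resulting class \cite{rib94}; see also \cite{wu}. In Ribet's setting the Galois group acts trivially on the coefficient field. Boxer, Calegari, Gee and Pilloni \cite[\S10.4]{bcgp} discovered that a form on $\GSpin_5$ can correspond to a fourfold with quaternionic multiplication instead of a surface, which corrected the paramodular conjecture of \cite{bk}. Theorem~\ref{thm:parity}(iii) produces this phenomenon in every even rank. Its proof uses the freeness lemma of Taylor and Wiles \cite{tw} to construct forms congruent to a base change, modulo a prime that ramifies in $L/K$. Such congruences were studied by Doi, Hida and Ishii \cite{dhi}, and they are used in the opposite direction in \cite[\S5]{cd}.

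Two restrictions remain in Theorem~\ref{thm:main}. We do not construct $A$ when $[F:\Q]$ is even and $\pi$ is a principal series at all finite places, and we do not construct $\Pi$ when $G$ is not solvable. Theorem~\ref{thm:parity} is unconditional.

Section~\ref{sec:lifts} treats the lift, and Section~\ref{sec:descent} completes the proof of Theorem~\ref{thm:main}. After the computations of Section~\ref{sec:compute}, we prove Theorem~\ref{thm:parity} in Section~\ref{sec:construct}. Section~\ref{sec:examples} contains an explicit counterexample over $\Q(\sqrt{13})$, and Theorem~\ref{thm:all}.

\section{\bf Lifts of equivariant newforms}\label{sec:lifts}

\subsection{Galois representations}
We write $G_F$ for the absolute Galois group of $F$, $\epsilon$ for the cyclotomic character, and $\End^0=\End\otimes\Q$. Frobenius elements are arithmetic.

Let $\pi$ be a newform over $F$. For every finite place $\lambda$ of $L$ there is an absolutely irreducible representation $\rho_\lambda$ of $G_F$ on $V_\lambda=L_\lambda^2$, with determinant $\epsilon$, such that $\Tr\rho_\lambda(\Frob_v)=a_v$ for almost all $v$. It is compatible with the local Langlands correspondence away from the residue characteristic of $\lambda$ \cite{car,tay}. For an embedding $\iota:L\to\Qbar_\ell$, we write $\rho_\iota$ for the corresponding representation over $\Qbar_\ell$. The $\rho_\iota$ are pairwise non-isomorphic.

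We say that {\it $A$ exists} if there is an abelian variety $A/F$ of dimension $[L:\Q]$, with an action of $L$, whose $\lambda$-adic Tate modules are the $V_\lambda$. This holds if $[F:\Q]$ is odd, or if $\pi$ is a discrete series at some finite place. In these cases $A$ is a factor of the Jacobian of a Shimura curve \cite{car}.

Now let $\pi$ be equivariant, and let $\sigma\in G$. There is an embedding $L\to\C$ sending $a_v$ to $a_{\sigma v}$ for almost all $v$, and its image is $L$. This defines a homomorphism $G\to\Aut(L)$, which is injective because the conjugates of $\pi$ are distinct. With $K=L^G$ we obtain Theorem~\ref{thm:main}(i).

The $G$-conjugates of $\rho_\iota$ are the $g$ representations $\rho_{\iota\sigma}$. Mackey's criterion therefore gives the following.

\begin{lem}\label{lem:ind}
The representation $W_\iota=\Ind_{G_F}^{G_E}\rho_\iota$ is irreducible. We have $W_\iota\simeq W_{\iota'}$ if and only if $\iota|_K=\iota'|_K$.
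\end{lem}

\subsection{The lift}
The following argument adapts \cite[\S3]{cd} to solvable groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Cyclic automorphic induction \cite{ac,hen}, applied along a tower, gives an isobaric representation $\Sigma$ of $\GL_{2g}(\A_E)$ whose local parameters are induced from those of $\pi$. In the unitary normalisation, and for a large finite set of places $S$,
$$L^S(s,\Sigma\times\Sigma^\vee)=\prod_{\sigma\in G}L^S(s,\pi\times{}^\sigma\pi^\vee).$$
This has a simple pole at $s=1$, so $\Sigma$ is cuspidal \cite{js81}. Decomposing the exterior square according to the orbits of $G$ on pairs of its elements, we get
$$L^S(s,\Sigma,\wedge^2)=\zeta_F^S(s)\prod_{\substack{\{\sigma,\sigma^{-1}\}\\ \sigma^2\ne1}}L^S(s,\pi\times{}^\sigma\pi)\prod_{\sigma\text{ of order }2}L^S(s,\pi,\mathrm{As}^-_{F/F^\sigma}).$$
The Rankin--Selberg and Asai factors do not vanish at $s=1$ \cite{sha}, so the left side has a pole there. By \cite{grs,js04}, a cuspidal representation with this property is the transfer, at all places, of a globally generic cuspidal representation of the split group $\SO_{2g+1}(\A_E)$. Let $\Pi$ be its pullback to $\GSpin_{2g+1}(\A_E)$.

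From now on we normalise $L(\pi,s)$ and $L(\Pi,s)$ to have centre $s=1$. The Hecke field of $\Pi$ is the field generated by the coefficients of almost all its Euler factors. These are the Euler factors of $W_\iota$, so the Hecke field is $K$ by Lemma~\ref{lem:ind}. The orbit $[\Pi]$ consists of the $[K:\Q]$ lifts of the members of the Hecke orbit $[\pi]$.
\end{proof}

\section{\bf Descent of isogeny classes}\label{sec:descent}

Apart from the assertions about $L$-functions, this section uses only the properties of the system $(\rho_\lambda)$ listed above and the relation $\sigma(a_v)=a_{\sigma v}$. So it applies equally to an abelian variety $A/F$ of dimension $[L:\Q]$ with $\End^0_F(A)=L$ whose Frobenius traces satisfy that relation, whether or not $A$ is known to be modular.

\subsection{The local invariants}
Let $\gl$ be a finite place of $K$, and put
$$L_\gl=\prod_{\lambda\mid\gl}L_\lambda,\quad V_\gl=\bigoplus_{\lambda\mid\gl}V_\lambda,\quad X_\gl=\Ind_{G_F}^{G_E}V_\gl,\quad C_\gl=\End_{K_\gl[G_E]}(X_\gl).$$
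By Lemma~\ref{lem:ind}, $X_\gl\otimes_{K_\gl}\overline{K}_\gl\simeq W^g$, where $W=W_\iota$ for any $K$-embedding $\iota:L\to\overline{K}_\gl$. Hence $C_\gl$ is a central simple $K_\gl$-algebra of degree $g$. We define $\delta_\gl=\delta_\gl(\pi)\in\Q/\Z$ to be its invariant. It vanishes if and only if $W$ has a model over $K_\gl$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The form $\Tr_{L_\gl/K_\gl}\det(x,y)$ on $V_\gl$ is non-degenerate, and $G_F$ preserves it up to the multiplier $\epsilon$. It induces a non-degenerate form on $X_\gl$ which $G_E$ preserves up to $\epsilon$. Taking adjoints is then a $K_\gl$-linear anti-automorphism of $C_\gl$, so $2\delta_\gl=0$. We also have $g\delta_\gl=0$.
\end{proof}

Fix $\lambda\mid\gl$. Let $G_\lambda\subset G=\Gal(L/K)$ be its decomposition group, and let $\Delta_\lambda$ be the inverse image of $G_\lambda$ in $G_E$. The group $\Delta_\lambda$ acts on $L_\lambda$.

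Let $\Gamma_\lambda$ be the group of pairs $(\gamma,u)$, where $\gamma\in\Delta_\lambda$ and $u$ is a $\gamma$-semilinear automorphism of $V_\lambda$ such that
$$u\rho_\lambda(h)u^{-1}=\rho_\lambda(\gamma h\gamma^{-1})\qquad(h\in G_F).$$
For every $\gamma$ such a $u$ exists, because $a_{\gamma v}=\gamma(a_v)$. By Schur's lemma it is unique up to $L_\lambda^\times$. The map $h\mapsto(h,\rho_\lambda(h))$ embeds $G_F$ as a normal subgroup, and we obtain an extension
\begin{equation}\label{eq:ext}
1\to L_\lambda^\times\to\Gamma_\lambda/G_F\to G_\lambda\to1.
\end{equation}
Let $c_\lambda\in H^2(G_\lambda,L_\lambda^\times)\subset\Br(K_\gl)$ be its class.

\begin{lem}\label{lem:cocycle}
The invariant of $c_\lambda$ is $\delta_\gl$. It vanishes if and only if $\rho_\lambda$ extends to a semilinear action of $\Delta_\lambda$ on $V_\lambda$.
\end{lem}

\begin{proof}
Splittings of \eqref{eq:ext} correspond to semilinear extensions of $\rho_\lambda$. Given such an extension, $\Ind_{\Delta_\lambda}^{G_E}V_\lambda$ has dimension $2g$ over $K_\gl$. It is a model of $W$ by Frobenius reciprocity.

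Conversely, let $W_0$ be a model of $W$ over $K_\gl$. Then $W_0|_{G_F}\simeq V_\gl$, and $G_E$ normalises $\End_{K_\gl[G_F]}(V_\gl)=L_\gl$. An element $\gamma$ carries the $L_\gl$-trace of $\Frob_v$ to that of $\Frob_{\gamma v}$, so it acts on $L_\gl$ through its image in $G$. Hence $\Delta_\lambda$ acts semilinearly on the summand $V_\lambda$.

We have shown that $c_\lambda=0$ if and only if $\delta_\gl=0$. It remains to check that $2c_\lambda=0$. Fix a basis of $V_\lambda$. Then $(\gamma,u)\mapsto\det(u)/\epsilon(\gamma)$ is a crossed homomorphism $\Gamma_\lambda/G_F\to L_\lambda^\times$ which is the squaring map on $L_\lambda^\times$. So it trivialises $2c_\lambda$.
\end{proof}

\subsection{The abelian variety}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $X=\Res_{F/E}A$ and $C=\End^0_E(X)$, so that $L\subset C$. The rational $\ell$-adic Tate module of $X$ is $\bigoplus_{\gl\mid\ell}X_\gl$. By Lemma~\ref{lem:ind}, all its $G_E$-endomorphisms are $K$-linear. Faltings' theorem \cite{fal} gives
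$$C\otimes\Q_\ell=\prod_{\gl\mid\ell}C_\gl.$$
So $C$ is central simple of degree $g$ over $K$, with invariants $\delta_\gl$ at the finite places. It is split at the real places, since its maximal subfield $L$ is totally real. Hence $C\simeq\mathrm{M}_g(K)$ if all $\delta_\gl$ vanish. Otherwise $C\simeq\mathrm{M}_{g/2}(D)$, with $D$ a totally indefinite quaternion division algebra.

It follows that $X\sim B^{g/e}$, where $B$ is simple and has the stated endomorphism algebra. Each ${}^\sigma\!A$ is isogenous to $A$ by \cite{fal}. So $X_F\sim A^g$, and $B_F\sim A^e$. The variety $A$ is simple, as $\End_F^0(A)=L$. If $B'/E$ is simple and $B'_F$ is isogenous to a power of $A$, then $\Hom_E(B',X)=\Hom_F(B'_F,A)\ne0$, so $B'\sim B$. The assertion about powers of $A$ follows by passing to simple factors.

Let $G$ be solvable. Euler factor by Euler factor, we have
$$L(B,s)^{g/e}=L(X,s)=L(A,s)=\prod_{\pi'\in[\pi]}L(\pi',s)=\prod_{\Pi'\in[\Pi]}L(\Pi',s)^g.$$
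This gives the formula for $L(B,s)$. Finally, suppose that $e=2$ and that an abelian variety $B'/E$ has the Euler factors of $\prod_{\Pi'}L(\Pi',s)$. Then $B'^2\sim B$ by \cite{fal}, which is impossible because $B$ is simple.
\end{proof}

\begin{rem}\label{rem:crossed}\rm
Choose quasi-isogenies $\mu_\sigma:{}^\sigma\!A\to A$ over $F$. Comparing Frobenius traces gives $\mu_\sigma\circ{}^\sigma x=\sigma(x)\circ\mu_\sigma$ for $x\in L$. The formula
$$\mu_\sigma\circ{}^\sigma\!\mu_{\sigma'}=c(\sigma,\sigma')\,\mu_{\sigma\sigma'}$$
then defines a $2$-cocycle of $G$ with values in $L^\times$. As in \cite[\S6]{rib04}, the decomposition $C=\bigoplus_\sigma\Hom_F({}^\sigma\!A,A)\otimes\Q$ exhibits $C$ as the crossed product of $L/K$ by $c$. So $\delta$ is the class of $c$.
\end{rem}

\section{\bf Computing the obstruction}\label{sec:compute}

\subsection{Two global criteria}

\begin{prop}\label{prop:steinberg}
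Let $\pi$ be equivariant. Suppose that a prime $v$ of $F$ is fixed by $G$ and divides the level exactly once, so that $a_v=\pm1$. Let $I\subset G$ be the inertia group of $v$. Then $\delta(\pi)$ is the class of the cyclic algebra $(L^I/K,a_v)$. In particular, $A$ descends to $E$ if and only if $a_v$ is a norm from $L^I$ to $K$.
\end{prop}

\begin{proof}
The variety $A$ exists and has purely toric reduction at $v$. So, for every $\lambda$, the coinvariants of $V_\lambda$ under the inertia subgroup of $G_{F_v}$ form a line. On this line $G_{F_v}$ acts by the unramified character $\nu$ with $\nu(\Frob_v)=a_v$. Fix a basis $x$ of it.

Let $\mathcal D\subset G_E$ be the decomposition group containing $G_{F_v}$. It is an extension of $G$ by $G_{F_v}$. Each $\gamma\in\mathcal D\cap\Delta_\lambda$ has a unique lift to $\Gamma_\lambda$ which fixes $x$. This defines a homomorphism $\mathcal D\cap\Delta_\lambda\to\Gamma_\lambda/G_F$, whose restriction to $G_{F_v}$ is $\nu^{-1}=\nu$.

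Hence $c_\lambda$ is the localisation at $\lambda$ of the class in $H^2(G,L^\times)$ obtained by pushing out $\mathcal D$ along $\nu$. That class is zero if $a_v=1$. If $a_v=-1$, it is inflated from the extension $\Z/2f\to\Z/f=G/I$, where $f$ is the residue degree of $v$. So it is the class of $(L^I/K,-1)$.
\end{proof}

\begin{prop}
Suppose that $A$ exists and that there is a $G$-equivariant embedding $F\to L$. Then $\delta(\pi)=0$.
\end{prop}

\begin{proof}
Since $L$ is totally real, $\Lie A$ is free of rank one over $F\otimes_\Q L$. The $\mu_\sigma$ of Remark~\ref{rem:crossed} induce $(\sigma\otimes\sigma)$-semilinear automorphisms of it, which compose according to $c$. So $c$ becomes a coboundary in $(F\otimes_\Q L)^\times$. The embedding gives a $G$-equivariant $L$-algebra homomorphism $F\otimes_\Q L\to L$. Therefore $c$ is a coboundary in $L^\times$.
\end{proof}

\subsection{Local formulas}
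Let $k_\lambda$ be the residue field of $L_\lambda$, and let $\bar\rho_\lambda$ be the semisimplified reduction of $\rho_\lambda$. The homothety classes of $G_F$-stable lattices in $V_\lambda$ form a finite subtree $\mathcal T_\lambda$ of the Bruhat--Tits tree. The group $\Gamma_\lambda$ acts on $\mathcal T_\lambda$ and preserves its centre, which is a vertex or an edge.

\begin{prop}\label{prop:local}
Let $\lambda$ be a place of $L$ above $\gl$, of residue characteristic $\ell$.
\begin{enumerate}[(a)]
\item Suppose that $\lambda$ is unramified over $K$. Then $\delta_\gl\ne0$ if and only if the centre of $\mathcal T_\lambda$ is an edge whose ends are exchanged by $\Gamma_\lambda$. In particular, $\delta_\gl=0$ if $\bar\rho_\lambda$ is irreducible.
\item Suppose that $\ell$ is odd and $\bar\rho_\lambda$ is absolutely irreducible. Then $\delta_\gl=0$ if and only if $\bar\rho_\lambda$ extends to a semilinear action of $\Delta_\lambda$ on $k_\lambda^2$. When $\lambda$ is totally ramified over $K$, this means that $\bar\rho_\lambda$ extends to a homomorphism $G_E\to\GL_2(k_\lambda)$.
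\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $f=|G_\lambda|$, and let $(\gamma,u)\in\Gamma_\lambda$ lift the Frobenius element of $G_\lambda$. Then $u^f=a\rho_\lambda(\gamma^f)$ with $a\in K_\gl^\times$, and the invariant of $c_\lambda$ is $\ord_\lambda(a)/f$. Taking determinants gives $f\ord_\lambda(\det u)=2\ord_\lambda(a)$. Hence $\delta_\gl=\frac12\ord_\lambda(\det u)$.

Now $\ord_\lambda(\det u)$ is odd exactly when $u$ moves the vertices of the tree by odd distances. Since $u$ preserves the centre of $\mathcal T_\lambda$, this happens exactly when that centre is an edge which $u$ reverses.

(b) There is one stable lattice up to homothety. Its stabiliser in $\Gamma_\lambda$ gives a class $c_0\in H^2(G_\lambda,\CO_{L_\lambda}^\times)$ lifting $c_\lambda$. The map from this group to $H^2(G_\lambda,L_\lambda^\times)$ is injective, since $H^1(G_\lambda,\Z)=0$. In particular $2c_0=0$.

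The kernel of the map to $H^2(G_\lambda,k_\lambda^\times)$ is an $\ell$-group. So $c_\lambda=0$ if and only if the reduction of $c_0$ vanishes. By Schur's lemma, that reduction is the class of the analogue of \eqref{eq:ext} for $\bar\rho_\lambda$.
\end{proof}

\section{\bf Construction of equivariant newforms}\label{sec:construct}

Theorem~\ref{thm:parity}(i) follows from Theorem~\ref{thm:main}. Indeed, a group of odd order is solvable by the Feit--Thompson theorem, and $A$ exists when $[F:\Q]$ is odd.

For the rest of this section, $F/\Q$ is cyclic of degree $g$, and $\sigma$ generates $G$. Given a prime $\ell$, we fix an embedding $\iota:\Qbar\to\Qbar_\ell$. We write $\rho_\pi$ and $\bar\rho_\pi$ for the representations attached to $\pi$ and $\iota$. Through $\iota$, the group $G_{\Q_\ell}$ acts on newforms by conjugating their eigenvalues.

\subsection{Forms that are determined by their local types}\label{subsec:tw}
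Let $\pi_0$ be a $G$-invariant newform over $F$, of level $\gn$ and Hecke field $L_0$. We assume that $\pi_0$ is a discrete series at the places above some prime $p$ that splits completely in $F$. Let $\ell\nmid\gn$ be an odd prime such that:
\begin{enumerate}[1.]
\item $[F(\zeta_\ell):F]>2$;
\item $\bar\rho_{\pi_0}$ is absolutely irreducible;
\item $\pi_0$ is the only newform of level dividing $\gn$ with residual representation $\bar\rho_{\pi_0}$.
\end{enumerate}
Conditions 1 and 3 hold for all large $\ell$, because there are only finitely many newforms of level dividing $\gn$.

Let $q\equiv1\pmod\ell$ be a prime that is coprime to $\gn$ and splits completely in $F$. The polynomial $X^2-a_v(\pi_0)X+q$ is the same for all $v\mid q$. We assume that its roots $\alpha,\beta$ in $\overline{\F}_\ell$ are distinct.

Let $\theta=(\theta_v)_{v\mid q}$ be a family of characters of $\F_q^\times$ of order $\ell$. We regard them also as characters of inertia, by class field theory. A newform $\pi$ {\it has type $(\theta,\alpha)$} if the following hold:
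\begin{itemize}
\item $\bar\rho_\pi\simeq\bar\rho_{\pi_0}$;
\item $\pi_v\simeq\pi_{0,v}$ for $v\mid p$, and the prime-to-$q$ part of the level of $\pi$ divides $\gn$;
\item for $v\mid q$ we have $\rho_\pi|_{G_{F_v}}\simeq\chi_v\oplus\epsilon\chi_v^{-1}$, where $\chi_v$ restricts to $\theta_v$ on inertia and $\bar\chi_v(\Frob_v)=\alpha$.
\end{itemize}
The types $(\theta,\alpha)$ and $(\theta^{-1},\beta)$ are the same. Since $\alpha\neq\beta$, a given newform has type $(\theta,\alpha)$ for at most one $\theta$.

\begin{prop}\label{prop:unique}
For every $\theta$ there is exactly one newform of type $(\theta,\alpha)$.
\end{prop}

\begin{proof}
This is the argument of \cite{tw}. Let $H$ be the quaternion algebra over $F$ ramified at the $g$ real places and the $g$ places above $p$. Let $\CO$ be the ring of integers of a large finite extension of $\Q_\ell$. Put
$$U=\prod_{v\mid p}H_v^\times\times\prod_{v\nmid p}U_0(\gn q)_v.$$
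Let $M$ be an invariant $\CO$-lattice in the dual of the tensor product of the Jacquet--Langlands transfers of the $\pi_{0,v}$, for $v\mid p$. Consider the functions
$$H^\times\backslash(H\otimes\A_\Q^f)^\times/(\A_F^f)^\times\longrightarrow M$$
which transform under $U$ by $M$ at $p$, by the characters $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\theta_v(a/d)$ at $v\mid q$, and trivially elsewhere. Call this module $S(\theta)$. We also allow $\theta=1$.

The isotropy groups of the finitely many double cosets are finite subgroups of $H^\times/F^\times$. By Condition 1 they have order prime to $\ell$. So $S(\theta)$ is free over $\CO$, and its formation commutes with reduction modulo the maximal ideal. The reduction does not depend on $\theta$, and neither does the action on it of the operators $T_w$ for $w\nmid\gn q\ell$ and $U_v$ for $v\mid q$.

Localise at the maximal ideal $\mathfrak m$ given by $T_w\mapsto a_w(\pi_0)$ and $U_v\mapsto\alpha$. The rank of $S(\theta)_{\mathfrak m}$ is then independent of $\theta$. By Condition 2, only transfers of cuspidal representations $\pi$ contribute to it.

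First let $\theta=1$. A representation $\pi$ which contributes is not special at any $v\mid q$, since $\alpha/\beta\ne1=q^{\pm1}$ in $\overline{\F}_\ell$. So it is unramified at $q$, and $\pi=\pi_0$ by Condition 3. At each $v\mid q$, the condition on $U_v$ selects one line among the Iwahori-fixed vectors. So the rank is one.

Now let the $\theta_v$ have order $\ell$. A representation $\pi_v$ has a vector transforming by $\theta_v(a/d)$ exactly when it is a principal series with Galois representation $\chi_v\oplus\epsilon\chi_v^{-1}$, where $\chi_v$ restricts to $\theta_v$ on inertia. These vectors form a line, on which $U_v$ acts by the value of $\chi_v$ at a Frobenius element. So the representations that contribute to $S(\theta)_{\mathfrak m}$ are exactly those of type $(\theta,\alpha)$. As the rank is one, there is exactly one of them.
\end{proof}

\begin{cor}\label{cor:deform}
Suppose in addition that $\iota(L_0)\subset\Q_\ell$ and $\ell\equiv1\pmod g$. Let $r\in\F_\ell^\times$ satisfy $r^g=1$, and choose $\theta$ with $\theta_{\sigma v}=\theta_v^r$ for all $v\mid q$. Let $\pi$ be the newform of type $(\theta,\alpha)$, and let $\lambda$ be the place of its Hecke field $L$ defined by $\iota$. Then $A$ exists, and:
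\begin{enumerate}[(a)]
\item the residue field of $\lambda$ is $\F_\ell$;
\item if $r=1$, then $\pi$ is $G$-invariant;
\item if $r$ has order $g$, then $\pi$ is equivariant and $\lambda$ is totally ramified over $K$;
\item if $r$ has order $g$, $\ell\ge5$, and the image of $\bar\rho_{\pi_0}$ contains a conjugate of $\SL_2(\F_\ell)$, then $\pi$ is genuine.
\end{enumerate}
\end{cor}

\begin{proof}
The variety $A$ exists because $\pi$ is a discrete series above $p$. Every $\tau\in G_{\Q_\ell}$ fixes $\pi_0$, so $\tau\pi$ has type $(\tau\theta,\tau\alpha)$.

(a) Choose a Frobenius element $\tau\in G_{\Q_\ell}$ which fixes $\zeta_\ell$ if $\alpha\in\F_\ell$, and inverts $\zeta_\ell$ otherwise. Then $\tau\pi$ has type $(\theta,\alpha)$ or $(\theta^{-1},\beta)$, so $\tau\pi=\pi$. Thus $L_\lambda$ is fixed by a Frobenius element.

(b) and (c). Choose $\tau$ in the inertia subgroup of $G_{\Q_\ell}$ with $\tau(\zeta_\ell)=\zeta_\ell^r$. Both $\tau\pi$ and the newform with eigenvalues $v\mapsto a_{\sigma v}(\pi)$ have type $(\theta^r,\alpha)$. By uniqueness,
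$$a_{\sigma v}(\pi)=\tau(a_v(\pi)).$$
For $r=1$ we may take $\tau=1$, which gives (b). If $r$ has order $g$, the $G$-conjugates of $\pi$ have the distinct types $(\theta^{r^i},\alpha)$. So $\pi$ is equivariant, and $\Gal(L/K)$ is generated by an element of the inertia group at $\lambda$.

(d) Suppose that a $G$-conjugate of $\pi$ is isomorphic to $\pi\otimes\chi$. Comparing central characters gives $\chi^2=1$. We also have $\bar\rho_{\pi_0}\simeq\bar\rho_{\pi_0}\otimes\chi$, which forces $\chi=1$. By (c), the conjugation is then trivial.
\end{proof}

\subsection{Forms that descend}

\begin{proof}[Proof of Theorem~\ref{thm:parity}(ii)]
Choose a prime $p$ that splits completely in $F$ and a prime $p'$ that is inert. Choose an elliptic curve over $\Q$ with split multiplicative reduction at both, and let $\pi_0$ be the base change of its newform to $F$.

Let $\ell\equiv1\pmod g$ be large. By Serre's open image theorem, the image of $\bar\rho_{\pi_0}$ contains $\SL_2(\F_\ell)$. By the theory of the Tate curve, $\bar\rho_{\pi_0}$ is ramified at $v'=p'\CO_F$, and $\Frob_{v'}$ acts trivially on its inertia coinvariants. Chebotarev's theorem provides infinitely many primes $q$ as in \S\ref{subsec:tw}.

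For each such $q$, Corollary~\ref{cor:deform} gives a genuine equivariant $\pi$ which is ramified at $q$. Its level is divisible by $v'$ exactly once, and $a_{v'}(\pi)\equiv1\pmod\lambda$. So $a_{v'}(\pi)=1$, and $\delta(\pi)=0$ by Proposition~\ref{prop:steinberg}.
\end{proof}

\subsection{Forms that do not descend}
Assume now that $g$ is even. Let $f$ be a classical newform of weight $2$ whose character is trivial on $G_F$. Its base change $f_F$ is a $G$-invariant newform over $F$. Write $L_f$ and $L_{f_F}$ for the two Hecke fields. We call $f$ {\it suitable} if
$$L_f\not\subset L_{f_F}(\zeta_{2g}).$$

\begin{lem}\label{lem:noext}
Let $f$ be suitable, and suppose that $\bar\rho_{f_F}$ is absolutely irreducible for all large $\ell$ and all $\iota$. Then there are infinitely many primes $\ell\equiv1\pmod{2g}$, with embeddings $\iota$, such that $\iota(L_{f_F})\subset\Q_\ell$ and $\bar\rho_{f_F}$ does not extend to a homomorphism $G_\Q\to\GL_2(\F_\ell)$.
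\end{lem}

\begin{proof}
By Chebotarev's theorem, there are infinitely many $\ell$ and $\iota$ for which Frobenius fixes $L_{f_F}(\zeta_{2g})$ but moves a given eigenvalue of $f$ at a good prime. For large $\ell$, the reduction of that eigenvalue is not in $\F_\ell$.

Every extension of $\bar\rho_{f_F}$ to $G_\Q$ is a twist of $\bar\rho_f$ by a character of $G$. Such a character takes values in $\F_\ell^\times$. So no extension has all its traces in $\F_\ell$.
\end{proof}

\begin{lem}\label{lem:cm}
There is a suitable form with complex multiplication which is supercuspidal at a prime $p$ that splits completely in $F$.
\end{lem}

\begin{proof}
Let $N$ be the conductor of $F$. Let $\eta$ be the quadratic character of $G$, and let $d\mid N$ be its conductor. Choose a prime $p\equiv-1\pmod{8gN}$. It splits completely in $F$, because $F$ is real. The field $k=\Q(\sqrt{-p})$ has odd class number $h$, and all primes dividing $d$ split in it. Choose an ideal $\mathfrak d$ with $\CO_k/\mathfrak d=\Z/d\Z$. For $x$ prime to $\mathfrak d\sqrt{-p}$, put
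$$\psi(x\CO_k)=\eta(x\bmod\mathfrak d)\Big(\frac{x\bmod\sqrt{-p}}{p}\Big)\,x.$$
This is well defined, since $\eta$ is even and $p\equiv3\pmod4$. It has $h$ extensions to a Hecke character, and $G_k$ permutes them by acting on their values. As $h$ is odd, some extension $\psi$ has a field of values $T$ of odd degree over $k$. The field $T$ is CM, so its maximal real subfield $T^+$ has odd degree over $\Q$.

The theta series $f$ of $\psi$ has weight $2$ and character $\eta$. The local component of $\psi$ at $\sqrt{-p}$ is non-trivial on $-1=\sqrt{-p}/\overline{\sqrt{-p}}$. So it is not invariant under conjugation, and $f$ is supercuspidal at $p$.

The complex conjugate of $f$ is $f\otimes\eta$. A form of weight $2$ has no self-twist by a non-trivial even character, so $L_f$ is not real. Hence $T=T^+L_f$, whereas $L_{f_F}\subset T^+$. If $f$ were not suitable, we would have $k\subset T\subset T^+(\zeta_{2g})$. The last field has odd degree over $\Q(\zeta_{2g})$, so $k\subset\Q(\zeta_{2g})$. This is false, because $p\nmid2g$.
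\end{proof}

\begin{lem}\label{lem:noncm}
There is a suitable form without complex multiplication which is supercuspidal at a prime $p$ that splits completely in $F$.
\end{lem}

\begin{proof}
Take $f$, $\psi$, $k$ and $p$ from Lemma~\ref{lem:cm}, and put $\pi_0=f_F$. For large $\ell$, the ratio of the reduction of $\psi$ to its $\Gal(k/\Q)$-conjugate has order $\ell\pm1$ on inertia at $\ell$. So the projective image of $\bar\rho_{\pi_0}$ is dihedral of order greater than $4$. In particular $\bar\rho_{\pi_0}$ is absolutely irreducible, and its only non-trivial self-twist is the character $\eta_k$ of $Fk/F$.

Choose a large $\ell$ as in Lemma~\ref{lem:noext}. Choose a prime $q$, not dividing the level, that splits completely in $F(\zeta_\ell)$ and is inert in $k$. Then $a_q(f)=0$, so $\alpha=-\beta\ne\beta$. Corollary~\ref{cor:deform} with $r=1$ gives a $G$-invariant newform $\pi_1$. By cyclic descent \cite{ac,hen}, $\pi_1=(f_1)_F$ for a classical newform $f_1$ of weight $2$, which is supercuspidal at $p$.

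A non-trivial self-twist of $\pi_1$ would have to be $\eta_k$. At $v\mid q$ this character is unramified and non-trivial. So we would have $\chi_v\eta_k=\epsilon\chi_v^{-1}$, and hence $\theta_v^2=1$, which is false. Thus $f_1$ has no complex multiplication.

If $f_1$ were not suitable, the residue field of $L_{f_1}$ at $\iota$ would be $\F_\ell$, by Corollary~\ref{cor:deform}(a) and the congruence $\ell\equiv1\pmod{2g}$. Then $\bar\rho_{f_1}$ would extend $\bar\rho_{\pi_0}$ to a homomorphism $G_\Q\to\GL_2(\F_\ell)$. This contradicts the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}(iii)]
Let $f$ be the form given by Lemma~\ref{lem:noncm}, and put $\pi_0=f_F$. For large $\ell$, the image of $\bar\rho_f$ contains a conjugate of $\SL_2(\F_\ell)$ \cite{rib85}. This group is perfect and $G$ is abelian, so the same is true of $\bar\rho_{\pi_0}$.

Choose a large $\ell$ as in Lemma~\ref{lem:noext}. There are infinitely many $q$ as in \S\ref{subsec:tw}. For each of them, Corollary~\ref{cor:deform} gives a genuine equivariant newform $\pi$, ramified at $q$, for which $A$ exists. The place $\lambda$ is totally ramified over $K$ and has residue field $\F_\ell$. The representation $\bar\rho_\lambda\simeq\bar\rho_{\pi_0}$ does not extend to a homomorphism $G_\Q\to\GL_2(\F_\ell)$. By Proposition~\ref{prop:local}(b), $\delta_\gl(\pi)\ne0$ at the place $\gl$ below $\lambda$.

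Let $\chi$ be a $G$-invariant quadratic character of $G_F$. Then $\pi\otimes\chi$ is equivariant, with the same field $L$ and the same action of $G$ on it. Since $G$ is cyclic, $\chi$ extends to a character of $G_\Q$ of order dividing $2g$, whose reduction takes values in $\F_\ell^\times$. So $\bar\rho_\lambda\otimes\chi$ does not extend over $\F_\ell$ either, and $\delta_\gl(\pi\otimes\chi)\neq0$.
\end{proof}

\section{\bf Examples}\label{sec:examples}

\subsection{An example over $\Q(\sqrt{13})$}
There is a newform $f\in S_2(\Gamma_0(63))$ with Hecke field $\Q(\sqrt3)$ whose Galois conjugate is $f\otimes\phi$, where $\phi$ is the character of $\Q(\s3)$, with $\s3:=\sqrt{-3}$ (see \cite{cre}). Let $F=\Q(\sqrt{13})$ and $x=(1+\sqrt{13})/2$. Let $\chi$ be the character of $F(\sqrt x)/F$, and let $\xi$ be the restriction to $G_F$ of a quartic Dirichlet character modulo $13$. Both $\chi$ and $\xi$ are quadratic.

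\begin{prop}
The newform $\pi=f_F\otimes\chi\xi$ satisfies all the hypotheses of \cite[Theorem 1.2]{cd}, with $L=\Q(\sqrt3)$ and $K=\Q$. Its abelian surface is not isogenous to the base change of a surface over $\Q$. Its lift corresponds to a simple abelian fourfold over $\Q$ whose endomorphism algebra is the quaternion algebra of discriminant $6$.
\end{prop}

\begin{proof}
The norm of $x$ is $-3$, so $\chi\cdot{}^\sigma\!\chi=\phi|_{G_F}$. Hence ${}^\sigma\pi=\pi\otimes\phi$, which is the conjugate of $\pi$ under $\sqrt3\mapsto-\sqrt3$. It differs from $\pi$, because $\pi$ is special at the inert prime $v=(7)$ and so has no self-twist. Therefore $\pi$ is equivariant, its level is $G$-stable, and $A$ exists.

We have $a_v(f_F)=a_7(f)^2=1$, $\chi(v)=\big(\frac{-3}{7}\big)=1$ and $\xi(v)=\big(\frac{7}{13}\big)=-1$. So $a_v(\pi)=-1$. By Proposition~\ref{prop:steinberg}, $D$ is the algebra $(3,-1)_\Q$, which is ramified exactly at $2$ and $3$.
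\end{proof}

\begin{rem}\rm
The failure of descent can be checked directly here. A descended surface would have purely toric reduction at $7$. On the character group of the torus, tensored with $\Q$, Frobenius would have square $-1$ and would anticommute with $\sqrt3$. This would give a module of dimension $2$ over $\Q$ for the division algebra $(3,-1)_\Q$.
\end{rem}

\subsection{Every class occurs}
By Section~\ref{sec:descent}, the obstruction has order at most $2$ and is split by $L$. If the base field is allowed to vary, there is no other constraint.

\begin{thm}\label{thm:all}
Let $L/K$ be a Galois extension of totally real fields with group $G$. Let $\delta\in\Br(K)$ be split by $L$, with $2\delta=0$. Then there are a Galois extension $F/E$ of totally real fields with group $G$, and an abelian variety $A/F$ of dimension $[L:\Q]$ with $\End^0_F(A)=L$ and $a_{\sigma v}=\sigma(a_v)$, whose obstruction to descent is $\delta$.
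\end{thm}

\begin{proof}
We construct an action of $G$ on a Hilbert modular variety, and then choose a point of the quotient.

{\it Step 1: the linear data.} Represent $\delta$ by a crossed product $\bigoplus_\sigma Lu_\sigma$ with cocycle $c$. Its index is at most $2$, so it has a module $V$ of dimension $2$ over $L$. For a non-zero alternating $L$-bilinear form on $V$, we have
$$\langle u_\sigma x,u_\sigma y\rangle=m_\sigma\,\sigma\langle x,y\rangle,\qquad m_\sigma\,\sigma(m_{\sigma'})=c(\sigma,\sigma')^2\,m_{\sigma\sigma'},$$
with $m_\sigma\in L^\times$. The signs of the $m_\sigma$ form a $1$-cocycle with values in the induced module $\{\pm1\}^{\Hom(L,\R)}$. It is therefore a coboundary. After rescaling the form, we may assume that all $m_\sigma$ are totally positive.

{\it Step 2: the level.} Through the $u_\sigma$, the group $G$ acts on the disjoint union of the trees of the $V\otimes_LL_\lambda$. A finite group acting on a tree fixes a vertex or an edge. So we can choose, $G$-equivariantly, a vertex or an edge in each tree, and for almost all $\lambda$ we take the vertex of a fixed $\CO_L$-lattice. Fix a prime $\ell_0\ge5$ that splits completely in $L$. At the places above $\ell_0$, which $G$ permutes freely, we choose oriented edges. These choices are described by lattices
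$$\Lambda=\mathfrak a e_1\oplus\mathfrak b e_2\ \supset\ \Lambda'=\mathfrak a e_1\oplus\mathfrak b\mathfrak c\,e_2.$$

Let $\mathbf G/\Q$ be the group of $L$-linear automorphisms of $V$ with determinant in $\mathbf G_m$. Let $U\subset\mathbf G(\A_\Q^f)$ consist of the elements that stabilise $\Lambda$ and $\Lambda'$ and act trivially on $(\Lambda/\Lambda')\otimes\Z_{\ell_0}$. The group $U$ is normalised by the $u_\sigma$, and it contains $\diag(t,1)$ for all $t\in\widehat\Z^\times$.

Let $Y/\Q$ be the moduli space of level $U$ attached to $(V,\Tr_{L/\Q}\langle\ ,\ \rangle)$, as in \cite[\S5]{kot}. It classifies, up to isogeny, quadruples $(A,i,\Q^\times\varphi,\kappa U)$, where $i$ is an action of $L$, $\varphi$ is a polarisation and $\kappa$ is a level structure. By the condition at $\ell_0$, these have no non-trivial automorphisms, so $Y$ is a smooth variety. It is geometrically connected because $\det U=\widehat\Z^\times$. It has a real point, given by a polarised complex structure on $V\otimes\R$ that anticommutes with $\diag(-1,1)\in\mathbf G(\Q)\cap U$.

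{\it Step 3: the action.} For $y=(A,i,\Q^\times\varphi,\kappa U)$, put
$$y\sigma=\big(A,\ i\circ\sigma,\ \Q^\times\varphi\circ i(m_\sigma)^{-1},\ \kappa u_\sigma U\big).$$
Then $i(c(\sigma,\sigma'))$ is an isomorphism from $y(\sigma\sigma')$ to $(y\sigma)\sigma'$. So we get a right action of $G$ on $Y$, defined over $\Q$. It is faithful, since it permutes freely the factors of the tangent bundle, which are indexed by $\Hom(L,\C)$. Let $Y^\circ$ be the dense open set on which $G$ acts freely, and put $Z=Y^\circ/G$.

{\it Step 4: the point.} We choose non-empty open subsets of $Z(\Q_w)$ at finitely many distinct places $w$.
\begin{itemize}
\item At the real place, we take the image of $Y^\circ(\R)$.
\item For each conjugacy class of $G$, we take a large prime and an open set over which the torsor $Y^\circ\to Z$ is unramified with Frobenius in that class.
\item At one more large prime $p$, we take the image of an open subset of $Y^\circ(\Q_p)$ on which $A$ has good reduction and its Frobenius trace generates $L$.
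\end{itemize}
The sets at the finite places exist by Chebotarev's theorem over finite fields. For the last one, use a large prime $\ell_1$ that splits completely in $L$, and take $p\equiv1\pmod{\ell_1}$. The geometric monodromy modulo $\ell_1$ is $\SL_2(\CO_L/\ell_1)$, so the trace can be given distinct residues at all the places above $\ell_1$.

By Moret-Bailly's theorem \cite{mb}, there are a number field $E$ in which all these places split completely, and a point $z\in Z(E)$ all of whose localisations at them lie in the chosen sets. The monodromy group of the fibre of $Y^\circ$ over $z$ meets every conjugacy class of $G$, so it equals $G$. The fibre is therefore the spectrum of a totally real field $F$ with $\Gal(F/E)=G$. We obtain a point $y\in Y(F)$ with ${}^\sigma y=y\sigma$.

Let $A/F$ be the abelian variety of $y$. Its $\lambda$-adic representations are absolutely irreducible, because a totally real field has no algebraic Hecke character of odd weight. Their traces generate $L$, so $\End^0_F(A)=L$ by \cite{fal}.

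Let $\mu_\sigma:{}^\sigma\!A\to A$ be the unique isomorphism from ${}^\sigma y$ to $y\sigma$. It satisfies $\mu_\sigma\circ{}^\sigma x=\sigma(x)\circ\mu_\sigma$ for $x\in L$, which gives $a_{\sigma v}=\sigma(a_v)$. Both $\mu_\sigma\circ{}^\sigma\!\mu_{\sigma'}$ and $c(\sigma,\sigma')\mu_{\sigma\sigma'}$ are isomorphisms from ${}^{\sigma\sigma'}y$ to $(y\sigma)\sigma'$, so they are equal. By Remark~\ref{rem:crossed}, the obstruction is $\delta$.
\end{proof}

\end{document}
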